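\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Local monomialization in the presence of defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
This paper shows that defect obstructs the local monomialization of extensions of excellent local rings only along very special valuations in dimension two, and not at all along a large class of valuations in higher dimension.

Throughout, $K^*/K$ is a finite separable extension of fields, and $R\subset S$ are excellent local domains of the same dimension $n\ge 2$ with quotient fields $K$ and $K^*$. We fix a valuation $\nu^*$ of $K^*$ which dominates both rings, and write $\nu$ for its restriction to $K$. Let $e$ be the ramification index, $f$ the residue degree and $p$ the characteristic exponent of the residue fields. The degree of the extension of henselizations is called the {\it local degree} of $\nu^*$. By Ostrowski's lemma it equals $efp^{\delta}$ for a natural number $\delta=\delta(\nu^*/\nu)$, the {\it defect}. We take $\delta=0$ if $p=1$. Further notation is collected in Section \ref{SecNot}.

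\subsection{Local monomialization.}

\begin{Definition}
A local inclusion $R_1\rightarrow S_1$ of regular local rings of equal dimension is {\it monomial} if, for suitable regular parameters $u_i$ of $R_1$ and $z_j$ of $S_1$, each $u_i$ is a unit times $\prod_jz_j^{a_{ij}}$ and $\det(a_{ij})\ne0$. A {\it local monomialization} of $R\rightarrow S$ is a monomial inclusion $R_1\rightarrow S_1$, where $R\rightarrow R_1$ and $S\rightarrow S_1$ are products of monoidal transforms along $\nu^*$. If these two maps are only asked to be birational, essentially of finite type and dominated by $\nu^*$, we speak of a {\it weak local monomialization}.
\end{Definition}

Cutkosky proved that local monomializations exist in algebraic function fields of characteristic zero (Theorem 1.1 \cite{C}). In positive characteristic, Cutkosky and Piltant treated defectless extensions of surfaces over an algebraically closed field (Theorems 7.3 and 7.35 \cite{CP}). Our starting point is the extension of their theorem to excellent rings.

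\begin{Theorem}\label{ThmOld}(Cutkosky, Theorem 1.4 \cite{C3}) If $n=2$ and $\delta=0$, then $R\rightarrow S$ has a local monomialization.
\end{Theorem}

Some hypothesis is needed. Theorem 1.4 \cite{C2} gives, over every field of characteristic $p$ with at least three elements, an extension of two dimensional regular local rings with no weak local monomialization. It has $\delta=2$ and value group $\ZZ[1/p]$. The stronger stable form obtained in \cite{CP} and \cite{C3} is lost already in Artin--Schreier extensions with defect \cite{C4}. On the other hand, the example of Theorem 7.38 \cite{CP} has defect and does have a local monomialization.

\subsection{Dimension two.} In Section \ref{SecTwo} we prove the following theorem.

\begin{Theorem}\label{ThmA} Suppose that $n=2$. Then $R\rightarrow S$ has a local monomialization as soon as one of the following conditions holds.
\begin{enumerate}
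\item[1)] $\delta\le 1$.
\item[2)] The value group $\Gamma_{\nu}$ is not isomorphic to $\ZZ[1/N]$ for any integer $N\ge2$ whose prime factors are all at most $p^{\delta}$.
\item[3)] $\Gamma_{\nu}$ is not $p$-divisible, and the residue field of $\nu$ is separable over a finite extension of $R/m_R$.
\end{enumerate}
\end{Theorem}

The rings may have mixed characteristic and imperfect residue fields. By 1), local monomialization holds along every valuation when $[K^*:K]<p^2$. In 2) and 3) the defect is arbitrary. The next theorem, proved in Section \ref{SecEx}, shows that little room is left.

\begin{Theorem}\label{ThmC} Let $k$ be an algebraically closed field of characteristic $p>0$, and let $q=p^{\delta-1}\ge3$. Let $N$ be a positive multiple of $p$ whose other prime factors are at most $q-2$. Set
$$
u=x^q(1+y),\qquad v=y^p+x^{pq+1}.
$$
Then $k[u,v]_{(u,v)}\rightarrow k[x,y]_{(x,y)}$ is dominated by a valuation with $\Gamma_{\nu}=\Gamma_{\nu^*}=\ZZ[1/N]$ and defect $\delta$ along which it has no weak local monomialization.
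\end{Theorem}

Combining the two theorems, and using \cite{C2} when $p=\delta=2$, we find exactly which defects and which value groups guarantee monomialization.

\begin{Corollary} Let $k$ be an algebraically closed field of characteristic $p>0$, and consider extensions with $n=2$ and $R/m_R=k$.
\begin{enumerate}
\item[1)] All those with a given defect $\delta$ have a local monomialization if and only if $\delta\le1$.
\item[2)] All those with a given value group $\Gamma$ have a local monomialization if and only if $\Gamma$ is not isomorphic to $\ZZ[1/N]$ for any multiple $N$ of $p$.
\end{enumerate}
\end{Corollary}

\subsection{Higher dimensions.} In dimension two, defect occurs only along valuations of rank 1 and rational rank $n-1$ with algebraic residue extension. When $n\ge3$, the defect of such a valuation is no obstruction. The following results are proved in Section \ref{SecHigh}.

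\begin{Theorem}\label{ThmB} Suppose that $n\ge3$, that $\nu^*$ has rank 1 and rational rank $n-1$, and that its residue field is algebraic over $R/m_R$. Suppose that $R$ and $S$ are regular, and that each has a regular system of parameters $n-1$ of whose members have rationally independent values. Then $R\rightarrow S$ has a local monomialization, whatever the defect.
\end{Theorem}

The condition on parameters can be reached whenever embedded local uniformization by monoidal transforms is available. In dimension three we obtain an unconditional statement.

\begin{Corollary}\label{CorB} If $R$ and $S$ are regular of dimension three, then $R\rightarrow S$ has a local monomialization along every valuation of rank 1 and rational rank at least 2.
\end{Corollary}

This does not conflict with the examples in higher dimensional function fields in \cite{C2}, whose local rings have dimension two. We do not treat valuations of higher rank, or of rational rank less than $n-1$, when $n\ge3$. In dimension two, for a fixed $\delta$, our two theorems leave open the groups $\ZZ[1/N]$ involving primes between $p^{\delta-1}-1$ and $p^{\delta}$.

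The proofs build on the complexity and stable forms of Cutkosky and Piltant \cite{CP}, \cite{C3}, on Zariski's Perron transforms \cite{Z}, and on MacLane's use of minimal polynomials of initial forms \cite{M}. The main new point is to look for monomial forms in the rings lying {\it between} stable forms. In dimension two these rings correspond to Farey intervals, and the problem becomes arithmetic. In higher dimension they correspond to regular cones, which can be made arbitrarily thin.

\section{Notation and Preliminaries}\label{SecNot}

\subsection{Local algebra.} A local ring $T$ has maximal ideal $m_T$, residue field $\kappa_T$ and completion $\hat T$. A monoidal transform along a valuation is the local ring, at the center of the valuation, of the blow up of a prime $\mathfrak p$ such that $T/\mathfrak p$ is regular. It is a quadratic transform if $\mathfrak p=m_T$. A {\it transform} is a finite product of monoidal transforms along the valuation. We use the following facts.

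{\it Zariski's main theorem} ((10.7) \cite{RES}). Let $T\subset T'$ be a local birational inclusion of Noetherian local domains of equal dimension, with $T$ normal and excellent. If $m_TT'$ is $m_{T'}$-primary and $\kappa_{T'}/\kappa_T$ is finite, then $T=T'$.

{\it Jacobians} (see \cite{LS}). Let $T\subset T'$ be regular local rings, with $T'$ essentially of finite type over $T$ and a finite separable extension of quotient fields. Then $T'$ has a presentation over $T$ with as many equations as variables. Hence the zeroth Fitting ideal $J(T'/T)$ of $\Omega_{T'/T}$ is nonzero and principal, and it is multiplicative in towers.

{\it Resolution.} Blow ups with regular centers resolve an excellent surface, and they turn a divisor on a regular excellent threefold into a simple normal crossings divisor (Theorems 0.1 and 0.3 \cite{CJS}). In any dimension, a monomial ideal is made principal by blowing up intersections of coordinate hyperplanes \cite{Go}.

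\subsection{Valuation theory.} We write $V_{\nu}$ for the valuation ring of $\nu$. If $\nu$ dominates a Noetherian local domain $T$ with quotient field $K$, then the rational rank of $\nu$ plus its residual transcendence degree is at most $\dim T$. In case of equality the residue extension is finitely generated (Theorem 1 \cite{Ab}). When $S$ is regular, we may apply this to the restriction to $K$ of a monomial valuation of $S$ of rational rank $n$, and we find that $\kappa_S/\kappa_R$ is finite. If $\nu$ has rank 1, then it takes only finitely many values on $T$ below any bound, since $T/m_T^N$ has finite length.

Let
$$
G=\bigoplus_{\gamma\in\Gamma_{\nu^*}}\{g\in K^*\mid\nu^*(g)\ge\gamma\}/\{g\in K^*\mid\nu^*(g)>\gamma\},
$$
and let $[g]\in G$ be the class of $g\ne0$. This ring is a graded field, meaning that its nonzero homogeneous elements are units. We write $F^{\times}$ for the group of nonzero homogeneous elements of a graded subfield $F$. An extension $F\subset F'$ of graded subfields has a homogeneous basis, and its rank $[F':F]$, when finite, is the degree of the extension of quotient fields. Separability and minimal polynomials refer to the quotient fields. The classes of elements of $K$ span a graded subfield $G_K$ with $[G:G_K]=ef$.

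\subsection{Two dimensional regular local rings.} We need two theorems of Abhyankar (Theorem 3 and Lemma 12 \cite{Ab}). A birational local inclusion of two dimensional regular local rings is a product of quadratic transforms, in a unique way. The union of an infinite sequence of two dimensional quadratic transforms is a valuation ring.

\section{Stable forms}\label{SecStable}

In this section the given rings are called $R^{\circ}\subset S^{\circ}$, so that $R$ and $S$ can denote transforms of them, and we write $\nu$ for $\nu^*$. We assume that $R^{\circ}$ and $S^{\circ}$ are regular, that $\nu$ is real valued of rational rank $r=n-1\ge1$ with residue field algebraic over $\kappa_{R^{\circ}}$, and that each of the two rings has $r$ regular parameters with rationally independent values. All transforms then have dimension $n$, and their residue fields are finite over $\kappa_{R^{\circ}}$.

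\subsection{Frames.} A {\it frame} $(T;x,y)$ is a transform $T$ of $R^{\circ}$ or $S^{\circ}$, with regular parameters $x=(x_1,\ldots,x_r)$ and $y$ such that the $\nu(x_i)$ are rationally independent. Put $X_i=[x_i]$ and
$$
\Lambda_T=\sum\ZZ\nu(x_i),\qquad F_T=\kappa_T[X_1^{\pm1},\ldots,X_r^{\pm1}]\subset G.
$$

For $s>0$, let $\omega_s$ be the monomial valuation with $\omega_s(x_i)=\nu(x_i)$ and $\omega_s(y)=s$, and let $\omega_0$ be its limit as $s\to0$. A nonzero $g\in T$ is a finite sum of distinct monomials with unit coefficients. The terms of least weight give its initial form $\In_s(g)\in F_T[Y]$. We call $s$ a {\it break} of $g$ if $\In_s(g)$ has more than one term. Given $t\ge0$, the form $\In_s(g)$ is a fixed monomial $cY^j$ for all $s$ slightly larger than $t$. We write $\In_{t+}(g)=cY^j$ and $\ord_t(g)=j$. Then $\deg\In_s(g)\le\ord_t(g)$ for all $s>t$.

For $0\le t<\nu(y)$, let $T\langle t\rangle$ be the localization of $T$ at the elements with $\ord_t=0$. The above notions extend to $T\langle t\rangle$ for $s>t$, with initial forms still in $F_T[Y]$. The units of $T\langle t\rangle$ will be called {\it $t$-constants}. A $t$-constant $g$ has $\omega_s(g)=\nu(g)$ and $\In_s(g)=[g]\in F_T$ for all $s>t$. Any other nonzero $g\in T\langle t\rangle$ has $\omega_t(g)<\omega_s(g)\le\nu(g)$ for $t<s\le\nu(y)$. Therefore
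$$
T(t)=\{g\in T\langle t\rangle\mid\omega_t(g)\ge0\}
$$
is a local ring, dominated by $\nu$ and by these $\omega_s$. We change frames in four ways.

{\it Toric transforms.} By principalizing monomial ideals in $x$, we reach a frame $(T';x',y)$ in which finitely many prescribed Laurent monomials in $x$ of positive value are monomials in $x'$. The objects $F_T$, $\omega_s$, $T\langle t\rangle$ and $T(t)$ do not change. Any finite set of nonzero elements $g\in T(0)$ lies in a toric transform, and we can arrange that each $g$ is a monomial in $x'$ times an element whose residue modulo $(x')$ has order $\ord_0(g)$.

{\it Translations.} If $g$ is a unit times a Laurent monomial in $x$ of positive value, then after a toric transform we may replace $y$ by $y-g$. This does not change $\omega_s$ for $s\le\nu(g)$, nor the $0$-constants.

{\it Shifts.} If $0\le\sigma=\nu(x^h)<\nu(y)$, then a toric transform and blow ups of ideals $(x_i,y)$ replace $y$ by $y/x^h$. Here $F_{T'}=F_T$, the new $\omega_s$ is the old $\omega_{s+\sigma}$, and $T'(0)=T(\sigma)$.

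{\it Perron transforms.} Let $z=y^m/x^h$, with $m>0$, generate the group of Laurent monomials in $x,y$ of value zero. Principalize the ideal generated by its numerator and denominator, stopping as soon as a chart coordinate has value zero. This must happen, and that coordinate is $z^{\pm1}$. Let $x'$ be the other coordinates. Let $P_0$ be a monic lift to $T$, with coefficients units or zero, of the minimal polynomial $\overline P_0$ of $[z]$ over $\kappa_T$. We obtain a frame $(T';x',y')$ with $y'=P_0(z)$ and $F_{T'}=F_T[\eta]$, where $\eta=[y]$. As $[F_{T'}:F_T]=m\deg P_0$, the minimal polynomial of $\eta$ over $F_T$ is
$$
P(Y)=a\overline P_0(Y^m/X^h),\qquad a=X^{h\deg P_0}.
$$

The Jacobian of each blow up used here is the product of the old coordinates divided by the product of the new ones. Hence
\begin{equation}\label{eqJ}
\nu(J(T'/T))=\sum\nu(x_i)-\sum\nu(x_i')+\tau,
\end{equation}
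where $\tau$ is $0$, $\sigma$ or $\nu(y)$ for a toric transform, a shift or a Perron transform respectively. We have $\sum\nu(x_i')\le\sum\nu(x_i)$ in the first two cases, and in the third if $r=1$.

Suppose that $0\le t<s\le\nu(y)$. If $s=\nu(y)$, let $T',\eta,P,a$ be as in the Perron transform, and put $t'=0$. If $s<\nu(y)$, put $T'=T$, $t'=s$, $\eta=0$, $P=Y$ and $a=1$. We say that $(T',t')$ is obtained by {\it advancing to $s$}.

\begin{Lemma}\label{LemAdv} Let $0\ne g\in T\langle t\rangle$, and write $\In_s(g)=HP^{\mu}$ with $H(\eta)\ne0$. Then $g\in T'\langle t'\rangle$, and in the frame $T'$ we have
$$
\omega'_{t'}(g)=\omega_s(g),\qquad\In'_{t'+}(g)=H(\eta)(aY')^{\mu}.
$$
In particular $t$-constants are $t'$-constants, $T(t)\subset T'(t')$, and $\ord'_{t'}(g)\deg P\le\ord_t(g)$.
\end{Lemma}

\begin{proof} We may assume that $g\in T$. If $s<\nu(y)$, the lemma says that $\In_{s+}(g)$ is the lowest term of $\In_s(g)$. Let $s=\nu(y)$. Lift $H$ term by term to $\tilde H\in T[1/x]$. This is a $0$-constant of $T'$ with class $H(\eta)$. The difference $g-\tilde H(x^{h\deg P_0}y')^{\mu}$ is a $T$-linear combination of Laurent monomials in $x,y$ of value greater than $\omega_s(g)$. Each of these monomials is a $0$-constant of $T'$, and the formulas follow.
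\end{proof}

The same computation applies to $g\in\hat T$.

\begin{Lemma}\label{LemPrin} Finitely many nonzero elements of the quotient field of a frame become $0$-constants after a sequence of the above operations.
\end{Lemma}

\begin{proof} It suffices to lower $\mu=\ord_0(g)>0$ for one $g\in T$. After a toric transform and division by a monomial, $\omega_0(g)=0$. Let $s=\nu(y)$. The Perron transform lowers $\mu$ unless $\In_s(g)=c(Y-\eta)^{\mu}$ with $c\in\kappa_T$ and $\eta\in F_T$. In that case $c(-\eta)^{\mu}$ comes from a term of $g$, so $\eta=[\lambda x^h]$ with $\lambda$ a unit and $h\in\NN^r$. Replacing $y$ by $y-\lambda x^h$ increases $\nu(y)$ without changing $T$ or $\mu$. Since $\mu\nu(y)\le\nu(g)$ in this case, it can occur only finitely often.
\end{proof}

\subsection{Degree formulas.} Fix $g_1=1,\ldots,g_{ef}\in K^*$ whose classes are a basis of $G$ over $G_K$. Fix $\theta\in K^*$, integral over the valuation ring of $K$, such that $\nu(\theta)>0$ and $\theta-1$ has positive value for all other extensions of $\nu|K$ to $K^*$. Fix a finite set $\Sigma$ of nonzero elements of the valuation ring of $K$ with two properties. It contains the nonzero coefficients of the characteristic polynomial $\chi$ of $\theta$. Each nonzero structure constant of the basis $[g_i]$, or else its inverse, is the class of an element of $\Sigma$.

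\begin{Definition}\label{DefPos} A {\it position} $(R,S,t)$ consists of frames $(R;u,v)$ of $K$ and $(S;x,y)$ of $K^*$ and a number $0\le t<\nu(y)$, such that
\begin{enumerate}
\item[1)] $R\subset S(t)$, the $u_i$ are $t$-constants of $S$, and $v$ is not;
\item[2)] the elements of $\Sigma$ lie in $R$ and are $0$-constants of $R$, and the $g_i$ are $t$-constants of $S$.
\end{enumerate}
We then have $F_R\subset F_S$. We define $I$, $c$ and $d\ge1$ by
$$
I=[F_S:F_R],\qquad\In_{t+}(v)=cY^d.
$$
The position is a {\it pair} if $t=0$, $R\subset S$, the $u_i$ are units of $S$ times monomials in $x$, and $v=x^bw$ with $b\in\NN^r$ and $w\in S\setminus(x)$.
\end{Definition}

A position with $t=0$ becomes a pair after a toric transform of $S$. If $r=1$ it is already a pair, since $S(0)=S$. A pair with $d=1$ is monomial.

\begin{Lemma} Positions exist.
\end{Lemma}

\begin{proof} By Lemma \ref{LemPrin} there are frames $R\subset S$ which satisfy 2) with $t=0$, and in which the $u_i$ are units times monomials in $x$. Suppose that $v$ is a $0$-constant of $S$.

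If $[v]\notin F_R$, replace $R$ by its Perron transform, which lies in $S(0)$, and restore the above conditions by a toric transform of $S$. This enlarges $F_R$ inside $F_S$, so it happens only finitely often.

If $[v]=[\lambda u^h]$ with $\lambda$ a unit of $R$, then $\lambda u^h$ is a unit times a monomial occurring in $v$, so it lies in $S$. Translate $v$ to $v-\lambda u^h\in S$. We repeat this as long as possible, always taking $\lambda$ and $u$ from the frame in which the repetition began. If it never stops, then $\nu(v)\to\infty$, since $S$ is fixed. Choose $0<s<\nu(y)$ outside $\QQ\Gamma_{\nu}$. The valuation $\omega_s$ of $S$ dominates all the rings $R$ obtained, and agrees with $\nu$ on their parameters. Given $0\ne g\in R^{\circ}$, expand $g$ in such parameters with $\nu(v)>\omega_s(g)$. We see that $\omega_s(g)\in\Lambda_R$. Thus $\omega_s$ has rational rank $r$ on $K$ and $r+1$ on $K^*$, which is impossible.
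\end{proof}

The next proposition is a version, in all dimensions, of Propositions 3.1 and 3.4 \cite{C3}.

\begin{Proposition}\label{PropDeg} In every position, $ef$ divides $I$. In a pair, $S$ is essentially of finite type over $R$, and $Idp^j=efp^{\delta}$ for some $j\ge0$. In particular, $d$ divides $p^{\delta}$ in a pair.
\end{Proposition}

\begin{proof} By 2) of Definition \ref{DefPos}, $\bigoplus F_R[g_i]$ is a graded subfield of $F_S$ of rank $ef$ over $F_R$. This gives the first assertion.

Consider a pair, and let $N=[\Lambda_S:\Lambda_R]$. Up to units of $S$, each of $x_1^N,\ldots,x_r^N,w^N$ is a Laurent monomial in $u,v$. Adjoin these Laurent monomials to $R$, normalize, and localize at the center of $S$, to obtain $R'\subset S$ such that $m_{R'}S$ is $m_S$-primary. Let $A$ be the integral closure of $R'$ in $K^*$, and let $\mathfrak n=m_S\cap A$. The ring $A_{\mathfrak n}$ has dimension at most $n$, and it is dominated by a valuation of rational rank $n$, so it has dimension $n$. By Zariski's main theorem $S=A_{\mathfrak n}$, which is essentially of finite type over $R$. Every maximal ideal of $A$ is the center of an extension of $\nu|K$, since $R'$ is normal. Hence $\mathfrak n$ is the only one containing $\theta$.

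Choose $s>0$ outside $\QQ\Gamma_{\nu}$ with $ds<\min\nu(x_i)$. Let $\omega'$ be an extension of $\omega_s|K$ to $K^*$ with $\omega'(\theta)>0$. Then $\omega'$ dominates $S$. The values of the $u_i$ and $v$ give $\omega'(x_i)=\nu(x_i)$ and $\omega'(w)=ds$. As $w$ is congruent to a unit times $y^d$ modulo $(x)$, we get $\omega'(y)=s$. The values of the parameters are rationally independent, so $\omega'=\omega_s$.

It follows that the local degrees of $\omega_s$ and of $\nu$ are equal, both being the multiplicity of the root $0$ of $\chi$ modulo $m_R$. Now $\omega_s|K$ has residue field $\kappa_R$, and its value group is generated by $\Lambda_R$ and $\nu(x^b)+ds$. So the product of the ramification index and the residue degree of $\omega_s$ is $Id$. Ostrowski's lemma for $\omega_s$ finishes the proof.
\end{proof}

\subsection{Stable positions.} We define the {\it successor} $(R',S',t')$ of a position $(R,S,t)$. Let $s$ be the smaller of $\nu(y)$ and the first break of $v$ after $t$, and let
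$$
\Phi(Y)=\In_s(v)=cY^d+\cdots.
$$
Let $(S',t')$, with its data $\eta,P,a$, be obtained by advancing to $s$. Put $\xi=\Phi(\eta)$, and let $Q$ be the minimal polynomial of $\xi$ over $F_R$.

If $\xi=0$, we keep the frame $R'=R$. If $\xi\ne0$, then $v$ is a $t'$-constant of $S'$, with $[v]=\xi$ and $\nu(v)=\omega_s(v)$. In this case we let $(R';u',v')$ be the Perron transform of $R$. It lies in $S'(t')$, because Laurent monomials in $u,v$ are $t'$-constants.

In both cases $F_{R'}=F_R[\xi]$ and $\In_s(v')=Q(\Phi)/a_R$ with $a_R\in F_R^{\times}$. By Lemma \ref{LemAdv}, $(R',S',t')$ is a position, and $d'$ is the multiplicity of $P$ in $Q(\Phi)$. Thus
\begin{equation}\label{eqDrop}
I'=I\deg P/\deg Q,\qquad d'\deg P\le d\deg Q,\qquad I'd'\le Id.
\end{equation}
Also, $\omega'_{t'}(v')$ equals $\omega_s(v)$ if $\xi=0$, and equals $0$ otherwise.

Call a position {\it stable} if $Id$ is minimal among all positions and, subject to this, the separable degree of $F_S/F_R$ is maximal.

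\begin{Proposition}\label{PropStable} The successor of a stable position is stable. In a stable position, $d$ divides $p^{\delta}$, $Id\le efp^{\delta}$, and
\begin{equation}\label{eqStable}
\Phi=cY^d+c_*\ \mbox{ with }c_*\in F_S,\qquad Q(\Phi)=c^{\deg Q}P^{d'},\qquad c'=c^{\deg Q}a^{d'}/a_R.
\end{equation}
Moreover, $\Phi$ maps the set of roots of $P$ bijectively onto that of $Q$.
\end{Proposition}

\begin{proof} By minimality, equality holds in (\ref{eqDrop}). This gives the second formula, and Lemma \ref{LemAdv} then gives the third. The roots of $P$ are therefore exactly the preimages under $\Phi$ of the roots of $Q$. So the separable degree of $P$ is at least that of $Q$. They are equal by the maximality condition. Hence the successor is stable, $\Phi$ is bijective on roots, and $\Phi=c(Y-\eta)^d+\xi$. Furthermore $d'/d=\deg Q/\deg P$ is a quotient of inseparable degrees, so it is an integral power of $p$.

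It remains to prove that $d$ is a power of $p$ and that $Id\le efp^{\delta}$. By Proposition \ref{PropDeg}, it suffices to find a pair with the same $Id$ and with the same $d$ up to a power of $p$. If $r\ge2$, then $\Lambda_S$ is dense in $\RR$, and we shift $S$ by some $\sigma\in(t,s)$ and make a toric transform. If $r=1$, we pass to successors. While $S$ is unchanged, the breaks lie in the discrete group $\frac{1}{(Id)!}\Lambda_S$. So we reach $s=\nu(y)$ in finitely many steps, and the next position is a pair.
\end{proof}

\section{Local monomialization of two dimensional defect extensions}\label{SecTwo}

In this section we prove Theorem \ref{ThmA}. We first give a criterion for monomialization, then treat the essential case, and deduce the theorem at the end.

By Theorem \ref{ThmOld} we may assume that $\delta\ge1$. Then $p$ is prime, and $\nu$ is nondiscrete of rational rank 1 with algebraic residue extension (Sections 1.1 and 3.4 of \cite{C3}). After resolving both rings and making further quadratic transforms of the larger one, we are in the situation of Section \ref{SecStable} with $r=1$.

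Consider the sequence of successors of a stable position. Let $(R_j,S_j)$, $j\ge0$, be the pairs in it, with parameters $u_j,v_j$ and $x_j,y_j$, and let the sequence begin with $(R_0,S_0)$. The frame $S_{j+1}$ is the Perron transform of $S_j$. Write
$$
\rho_j=\nu(y_j)/\nu(x_j)=h_j/m_j
$$
in lowest terms, so that $\nu(x_j)=m_j\nu(x_{j+1})$. The union of the $S_j$ is the valuation ring. Some power of any nonzero $g\in K^*$ has the same value as a power of $x_0$, so $g$ is a unit times a power of $x_j$ for $j\gg0$. Thus
\begin{equation}\label{eqGamma}
\Gamma_{\nu^*}=\bigcup_j\ZZ\nu(x_j).
\end{equation}
It also follows that $m_j\ge2$ for infinitely many $j$, and that the frame $R$ changes infinitely often.

\subsection{Farey intervals.} A positive fraction $\rho=h/m$ in lowest terms with $m\ge2$ has Farey parents $\rho_-=h_-/m_-$ and $\rho_+=h_+/m_+$. They satisfy
$$
h=h_-+h_+,\qquad m=m_-+m_+,\qquad h_+m_--h_-m_+=1,
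$$
and every fraction in the interval $(\rho_-,\rho_+)$ has denominator at least $m$.

\begin{Lemma}\label{LemFarey} Let $(R,S,t)$ be a position, scaled so that $\nu(x)=1$, with $\rho=\nu(y)\notin\ZZ$. If $t\le\rho_-$ and $\In_s(v)=cY^d$ for $\rho_-<s<\rho_+$, then a local monomialization exists.
\end{Lemma}

\begin{proof} The Euclidean algorithm gives a transform $S'$ of $S$ with regular parameters
\begin{equation}\label{eqZ}
z_1=y^{m_-}/x^{h_-},\qquad z_2=x^{h_+}/y^{m_+}.
\end{equation}
A Laurent monomial lies in $S'$ exactly when $\omega_s$ is nonnegative on it for all $s\in(\rho_-,\rho_+)$. So an element of $S$ with no break in this interval is a unit of $S'$ times its initial monomial. Consequently $R\subset S(t)\subset S'$, $u$ is a unit times a positive power of $x$, and $v$ is a unit times $x^by^d$ for some $b\in\ZZ$. Thus $R\rightarrow S'$ is monomial.
\end{proof}

\begin{Corollary}\label{CorBig} If $m_j>p^{\delta}$ for some $j$, then a local monomialization exists.
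\end{Corollary}

\begin{proof} Take the position $(R,S_j,t)$ whose successor is $(R_{j+1},S_{j+1})$, and scale so that $\nu(x_j)=1$. The breaks of $v$ after $t$ have denominators at most $d\le p^{\delta}$. So does $t$, which is $0$ or a break in the preceding position. None of these numbers lies between the parents of $\rho_j$, and Lemma \ref{LemFarey} applies.
\end{proof}

\subsection{The separable case.}

\begin{Proposition}\label{PropSep} If $P$ is separable at all but finitely many steps of the sequence, then a local monomialization exists.
\end{Proposition}

\begin{proof} Suppose not. When $P$ is separable, $d'/d$ is the inseparable degree of $Q$. Since $d$ is bounded, we may discard an initial segment and assume that $P$ and $Q$ are always separable and that $d$ is constant. We have $d\ge2$, as no pair is monomial. All $m_j$, and the corresponding integers for $R$, are prime to $p$.

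At each step $F_S[\eta]=F_S[\eta^d]=F_S[\xi]$, by separability and (\ref{eqStable}). So for $l\ge j$, $F_{S_l}$ is generated by $F_{S_j}$ and $F_{R_l}$. These are linearly disjoint over $F_{R_j}$ because $I$ is constant. Hence
\begin{equation}\label{eqInt}
F_{S_j}\cap F_{R_l}=F_{R_j}.
\end{equation}

{\it Step 1: the sum of the $\nu(y_j)$ converges.} Let $L_j=\sum_{i<j}\nu(y_i)$. Let $M_j$ be the sum of the values $\nu(v)$ over the Perron transforms leading from $R_0$ to $R_j$, and let $\beta_j=\omega_0(v_j)$, computed in $S_j$. At each step, $\omega_s(v)=\omega_t(v)+d(s-t)$, and this value is either kept or added to $M$. Therefore
\begin{equation}\label{eqML}
M_j+\beta_j=\beta_0+dL_j.
\end{equation}
Shift $R_j$ by the largest power of $u_j$ dividing $v_j$ in $S_j$, to obtain $R'\subset S_j$. Since $J(R'/R_0)$ divides $J(S_j/S_0)J(S_0/R_0)$, formula (\ref{eqJ}) gives
$$
M_j+\beta_j-\nu(u_0)\le L_j+\nu(x_0)+\nu(J(S_0/R_0)).
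$$
As $d\ge2$, the limits $L_{\infty}$ and $M_{\infty}$ are finite. Moreover $\beta_j\le\nu(v_j)\le M_{\infty}-M_j$ tends to zero.

{\it Step 2: coefficient rings.} Let $\epsilon=\min\{\nu(x_0),\nu(y_0)\}$, and put
$$
\overline S_j=\hat S_j/m_{S_0}\hat S_j,\qquad\overline R_j=\hat R_j/m_{R_0}\hat R_j.
$$
These are complete local algebras over $\kappa_{S_0}$ and $\kappa_{R_0}$ respectively, with separable residue extensions. So each has a unique coefficient field containing that field, and all the maps between them respect the coefficient fields. Call a unit of $\hat S_j$ or $\hat R_j$ {\it scalar} if its image lies in the coefficient field. A unit is scalar if some power of it with exponent prime to $p$ is scalar.

By Hensel's lemma, we can multiply $x_j$ by a unit with residue 1 to obtain $\overline x_j\in\hat S_j$ such that $x_0$ is a scalar unit times a power of $\overline x_j$. Define $\overline u_j\in\hat R_j$ likewise. Then $\overline x_j$ is a scalar unit times a power of $\overline x_{j+1}$. Similarly $\overline u_j$ is a scalar unit times a power of $\overline u_{j+1}$, and also a scalar unit times a power of $\overline x_j$. For $j$ so large that $R_j\ne R_0$, we thus have compatible subrings
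$$
B_j=\kappa_{S_j}[\overline x_j]\subset\overline S_j=B_j[[y_j]],\qquad C_j=\kappa_{R_j}[\overline u_j]\subset\overline R_j=C_j[[v_j]],
$$
with maps $C_j\rightarrow B_j$. They are graded by value. We identify $B_j$ with the part of $F_{S_j}$ in degrees $[0,\epsilon)$. The image of $C_j$ is then the corresponding part of $F_{R_j}$. Let $o(g)$ be the least degree occurring in the coefficients of $g\in\overline S_j$, with $o(0)=\epsilon$.

If $Y_j\in\overline S_j$ is a unit multiple of $y_j$, then
\begin{equation}\label{eqAff}
Y_j=\overline x_{j+1}^{\,h_j}(\psi+Y_{j+1}),
\end{equation}
where $\psi\in B_{j+1}$ and $Y_{j+1}$ is a unit multiple of $y_{j+1}$. To see this, write a lift of $Y_j$ as $\overline x_{j+1}^{\,h_j}\zeta$ with $\zeta$ a unit. In the discrete valuation ring $\hat S_{j+1}/(x_{j+1})$, the element $\zeta^{m_j}$ is a scalar multiple of $z=y_j^{m_j}/x_j^{h_j}$. By separability, $z$ minus its residue is a uniformizer. Since $p\nmid m_j$, the same is true of $\zeta$, which gives (\ref{eqAff}). The same argument applies to each Perron transform of $R$.

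{\it Step 3: Taylor expansions.} By Step 1 we can fix $i$ with $R_i\ne R_0$ such that, putting $\beta=\beta_i$ and $t_j=L_j-L_i$, we have $\beta+dt_{\infty}<\epsilon$. Write $v_i=\Theta(y_i)$ in $\overline S_i$, where $\Theta$ is a power series over $B_i$. Let $\Theta_k$ be its $k$-th Hasse derivative. Iterating (\ref{eqAff}) and its analogue for $R$, we get for $j\ge i$
$$
y_i=\psi_j+\pi_jY_j,\qquad v_i=\phi_j+\pi_j'V_j.
$$
Here $Y_j\in\overline S_j$ and $V_j\in\overline R_j$ are unit multiples of $y_j$ and $v_j$, while $\psi_j,\pi_j\in B_j$ and $\phi_j,\pi'_j\in C_j$. The elements $\pi_j$ and $\pi_j'$ are nonzero and homogeneous, of degrees $t_j$ and $\beta+dt_j-\beta_j$ by (\ref{eqML}). Also $o(\psi_l-\psi_j)\ge t_{j+1}$ for $l>j$. In $\overline S_j$ we have
\begin{equation}\label{eqTay}
\pi_j'V_j=\Theta(\psi_j)-\phi_j+\sum_{k\ge1}\Theta_k(\psi_j)\pi_j^kY_j^k.
\end{equation}
Since $o(V_j)=\beta_j$, every coefficient in (\ref{eqTay}) has $o\ge\beta+dt_j$.

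By Lemma \ref{LemAdv} for completions, and because $m_j\ge2$ infinitely often, each nonzero element of $\hat S_i$ is eventually a unit times a power of $x_j$. Choose $i'$ such that, for $1\le k<d$, each $\Theta_k(y_i)$ is a unit times a power of $\overline x_{i'}$ in $\overline S_{i'}$; this includes the case where it is zero. Then $o_k=o(\Theta_k(\psi_j))$ does not depend on $j\ge i'$. Letting $j\to\infty$ in (\ref{eqTay}), and noting that $o(\Theta_k(\psi_j))\ge\beta$ for all $k$, we obtain
\begin{equation}\label{eqEst1}
o(\Theta_k(\psi_j))\ge\beta+(d-k)t_{\infty}\quad\mbox{for }1\le k\le d\mbox{ and }j\ge i'.
\end{equation}

We now argue as in Kaplansky's work on pseudo-convergent sequences \cite{Ka}. Suppose that $k<d$ is not a power of $p$, and let $k'$ be the largest power of $p$ dividing $k$. The coefficient of $Y_{i'}^{k-k'}$ in $\Theta_{k'}(y_i)$ is $\binom{k}{k'}\Theta_k(\psi_{i'})\pi_{i'}^{k-k'}$, and $p\nmid\binom{k}{k'}$. So $o_k+(k-k')t_{i'}\ge o_{k'}$. Since $t_{i'}<t_{\infty}$, the inequality (\ref{eqEst1}) is strict for this $k$. Using also $(d+1)t_j\ge dt_{\infty}$ for $j\gg0$, we conclude that for $j\gg0$
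\begin{equation}\label{eqEst2}
o(\Theta_k(\psi_j))+kt_j\ge\beta+dt_{\infty}\quad\mbox{for all $k\ge1$ other than }1,p,p^2,\ldots,d.
\end{equation}

{\it Step 4: a bound on the tail.} Put $\sigma_j=(t_{\infty}-t_j)/\nu(x_j)$. Take $j\gg0$ with $m_j\ge2$, and let $\rho_+$ be the upper parent of $\rho_j$. We claim that
\begin{equation}\label{eqTail}
\sigma_j<\rho_+.
\end{equation}
Suppose instead that $t^*=t_j+\tau\le t_{\infty}$, where $\tau=\rho_+\nu(x_j)$. The interval $[t_{j+1},t^*)$ does not meet $\Lambda_{S_j}$, since $[\rho_j,\rho_+)$ contains no integer. For $l>j$ we can therefore write $\psi_l-\psi_j=\Delta_1+\Delta_2$, where $\Delta_1$ has no term with degree in $\Lambda_{S_j}$ and $o(\Delta_2)\ge t^*$. By (\ref{eqEst1}) and (\ref{eqEst2}),
$$
\Theta(\psi_l)\equiv\Theta(\psi_j)+\sum_{k=1,p,\ldots,d}\Theta_k(\psi_j)\Delta_1^k
$$
modulo terms of degree at least $\beta+dt^*$. The last sum has no term with degree in $\Lambda_{S_j}$, because $B_l$ has characteristic $p$ and $\Lambda_{S_l}/\Lambda_{S_j}$ has order prime to $p$. On the other hand, $\Theta(\psi_l)$ agrees with $\phi_l$ in degrees less than $\beta+dt_l$. Letting $l\to\infty$ and using (\ref{eqInt}), we find that all terms of $\Theta(\psi_j)$ of degree less than $\beta+dt^*$ come from $C_j$.

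Now divide (\ref{eqTay}) by $\pi'_j$ and use (\ref{eqEst1}). We obtain $\alpha\in C_j$ such that
$$
V_j-\alpha=\sum_{k\ge0}\gamma_kY_j^k,\qquad o(\gamma_k)\ge\beta_j+(d-k)\tau\ \mbox{ for }0\le k<d.
$$
Also $o(\gamma_d)=\beta_j$, and $o(\gamma_k)\ge\beta_j$ for $k>d$. The degrees of the terms of $\alpha$ are positive and at least $\beta_j$, so $\alpha$ is divisible by a power $u_j^b$ with $b\ge1$ and $b\nu(u_j)\ge\beta_j$. For any $N$, the element $V_j-\alpha$ is therefore congruent modulo $u_j^bm_{R_j}^N$ to a unit times the image of some $\tilde v\in v_j+u_jR_j$. Take $N$ large. Since $\beta_j+d\tau<\epsilon$, we have $\In_s(\tilde v)=cY^d$ for $0<s<\tau$. Lemma \ref{LemFarey}, applied with the parameters $u_j,\tilde v$ and $t=0$, gives a local monomialization. This contradiction proves (\ref{eqTail}).

{\it Step 5: descent.} We have $\rho_j<\sigma_j$ and $\sigma_{j+1}=m_j\sigma_j-h_j$. If $j\gg0$ and $m_j\ge2$, then (\ref{eqTail}) gives $\sigma_{j+1}<1/m_+\le1$. So $\rho_{j+1}<1$, and hence $m_{j+1}\ge2$. With Corollary \ref{CorBig}, this shows that $h_j<m_j\le p^{\delta}$ for all large $j$. From $h_+m_j-h_jm_+=1$ and $h_+\ge1$ we get
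$$
\sigma_j<\rho_+\le h_j/(m_j-1).
$$
Thus the $\sigma_j$ eventually decrease, to a limit $\sigma$. Some $(h,m)$ equals $(h_j,m_j)$ for infinitely many $j$, and then $\sigma=m\sigma-h$. This contradicts $\sigma<h/(m-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}.} Suppose that there is no local monomialization. We show that each of the three conditions fails.

By Corollary \ref{CorBig}, all $m_j\le p^{\delta}$. By (\ref{eqGamma}), $\Gamma_{\nu^*}\cong\ZZ[1/N]$, where $N\ge2$ is the product of the primes dividing infinitely many $m_j$. A subgroup of finite index in $\ZZ[1/N]$ is isomorphic to $\ZZ[1/N]$. So 2) fails.

If 3) holds, then $p\nmid m_j$ and $\kappa_{S_{j+1}}/\kappa_{S_j}$ is separable for $j\gg0$. Then $P$ is eventually separable, contrary to Proposition \ref{PropSep}.

Finally suppose that $\delta=1$. We have $d\ge2$ in each pair, and $d$ does not decrease at a step with $P=Y$. So $d=p$ and $I=ef$ at every step, by Propositions \ref{PropDeg} and \ref{PropStable}. Hence $F_S=\bigoplus F_R[g_i]$ at every step. It follows that
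$$
F_S[\eta]=F_{S'}=F_S[\xi]=F_S[\eta^p],
$$
so $\eta$ is separable over $F_S$. This again contradicts Proposition \ref{PropSep}. \qed

\section{Local monomialization in higher dimensions}\label{SecHigh}

We return to the situation of Section \ref{SecStable}, now with $r\ge2$. The groups $\Lambda_T$ are then dense in $\RR$.

\subsection{Thin cones.} The following lemma has no analogue for $r=1$. Approximation of an open half space by unimodular cones is known from Riedel's work on dimension groups \cite{Ri}; we need to achieve it by monoidal transforms.

\begin{Lemma}\label{LemThin} Let $(T;x,y)$ be a frame with $\nu(y)\in\Lambda_T$. Given finitely many Laurent monomials in $x,y$ of positive value, there is a transform of $T$ whose regular parameters are a basis of the group of Laurent monomials in $x,y$, and in which the given elements are monomials.
\end{Lemma}

\begin{proof} Let $z=y/x^h$ have value zero. Write the given elements as $x^{\alpha}z^j$ with $|j|\le N$, where $N\ge1$. By density there are multiplicatively independent Laurent monomials $w_1,\ldots,w_r$ in $x$, of positive value, such that $(w_1\cdots w_r)^N$ has smaller value than $x^h$ and all the $x^{\alpha}$. After a toric transform the $w_i$ are monomials, and $(w_1\cdots w_r)^N$ divides $x^h$ and the $x^{\alpha}$. By independence each variable divides some $w_i$. So in the new variables, $(x_1\cdots x_r)^N$ divides $x^h$ and the $x^{\alpha}$.

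Number the variables so that $\nu(x_1)<\nu(x_2)$. Shift $y$ to $z_0=x_1z$, and then blow up $(x_2,z_0)$. The new parameters are $z_0$, $x_1$, $z_2=x_2/z_0$, $x_3,\ldots,x_r$. Since $x_1x_2=x_1z_0z_2$ and $z=z_0/x_1$, each $x^{\alpha}z^j$ is a monomial in them.
\end{proof}

Call a stable position {\it good} if $c\in F_R^{\times}(F_S^{\times})^d$.

\begin{Proposition}\label{PropGood} If there is a good position, then a local monomialization exists.
\end{Proposition}

\begin{proof} Write $c\beta^d=\alpha$ with $\alpha\in F_R^{\times}$ and $\beta\in F_S^{\times}$. We may multiply $\beta$ by any $\gamma\in F_R^{\times}$, and $\alpha$ by $\gamma^d$. By density of $\Lambda_R$, we may thus assume that the degree $s$ of $\beta$ satisfies $t<s<\nu(y)$ and $\In_s(v)=cY^d$. Translate $y$ and $v$ to $\tilde y$ and $\tilde v$ by adding lifts of $\beta$ and $\alpha$. Then $\nu(\tilde y)=s\in\Lambda_S$, and $\omega_s$ is the monomial valuation which agrees with $\nu$ on $x$ and $\tilde y$. As $d$ is a power of $p$,
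$$
\In_s(\tilde v)=cY^d+\alpha=c(Y+\beta)^d=c\tilde Y^d.
$$

The ring $R$ is a localization of an $R^{\circ}$-algebra generated by finitely many elements of $S(t)$, among which we include the $u_i$ and $\tilde v$. Write each generator as $g/h$, with $g,h\in S$ and $h$ a $t$-constant, and expand $g$ and $h$ in $x,\tilde y$. There is a unique monomial $x^b$ of least value in $h$. Every monomial of $g$ other than $x^b$ has larger value. For the $u_i$ and $\tilde v$, the numerator also has a unique monomial of least value.

Lemma \ref{LemThin} gives a transform $S'$ of $S$ in which all these inequalities become divisibilities. Then $R\subset S'$. The $u_i$ are units times multiplicatively independent Laurent monomials in $x$, and $\tilde v$ is a unit times $\tilde y^d$ times a Laurent monomial in $x$. So $R\rightarrow S'$ is monomial.
\end{proof}

\subsection{Existence of good positions.}

\begin{Lemma}\label{LemJump} Suppose that a stable position is not good. Then there is a stable position with the same $F_R$, $F_S$ and $d$, and the same class of $c$ modulo $F_R^{\times}(F_S^{\times})^d$, for which $\deg P>1$ or $\deg Q>1$.
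\end{Lemma}

\begin{proof} We have $d\ge2$. After a shift and a toric transform, we may assume that the position is a pair $(R,S)$, with $v=x^bw$. Suppose that the conclusion is false. We construct positions $(R_i,S,t_i)$, with parameters $y_i$ of $S$ and $v_i$ of a toric transform $R_i$ of $R$, such that $v_i\in x^bS$ and $\In_{t_i+}(v_i)=cY_i^d$. We start with $y_0=y$, $v_0=v$ and $t_0=0$.

Let $s,\eta,\xi$ and $\Phi=cY_i^d+c_*$ be the data defining the successor of the $i$-th position. By assumption $\eta\in F_S$ and $\xi=c\eta^d+c_*\in F_R$. If $c_*=0$, then $s$ is not a break, so $\eta\ne0$ and the position is good. Hence $c_*\ne0$. It comes from a term of $v_i$ with monomial $x^{b+h}$, where $h\in\NN^r$ and $\nu(x^h)=ds$. If $\eta\ne0$, it lifts to a unit times $x^{h/d}$, with $h/d\in\NN^r$. If $\xi\ne0$, it lifts to a unit of $R$ times a Laurent monomial in $u$, and this lift is a unit of $S$ times $x^{b+h}$. Subtract these lifts from $y_i$ and $v_i$ to define $y_{i+1}$ and $v_{i+1}$, and put $t_{i+1}=s$. Then $\nu(y_{i+1})>s$ and
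$$
\In_s(v_{i+1})=c(Y_i-\eta)^d=cY_{i+1}^d,
$$
so we have the next position. The numbers $dt_i$ increase and lie in $\sum\NN\nu(x_j)$. Hence $t_i\to\infty$.

For large $i$, choose $\sigma\in\Lambda_S\cap(t_i,t_{i+1})$ and $\sigma'\in\Lambda_R\cap(d\sigma-1,d\sigma)$. Shift $y_i$ by $\sigma$ and $v_i$ by $\sigma'$, to obtain $S'$ and $R'$. Since $\omega_{\sigma}(v_i)\ge d\sigma$, we have $R'\subset S'(0)$. After a toric transform, $R'\subset S'$. Then $J(R'/R)$ divides $J(S'/S)J(S/R)$, and (\ref{eqJ}) gives
$$
d\sigma-1\le\sigma+\sum\nu(x_j)+\nu(J(S/R)).
$$
This is false for large $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}.} By Proposition \ref{PropGood}, it suffices to find a good position. Suppose that there is none. Then $d\ge2$ in every stable position, and $p$ is prime. Alternately applying Lemma \ref{LemJump} and passing to the successor, we obtain stable positions $(R_i,S_i,t_i)$, $i\ge0$, each with $\deg P>1$ or $\deg Q>1$. Let $c_i,d_i$ be their invariants. By (\ref{eqStable}), the equality $d\deg Q=d'\deg P$, and induction,
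$$
c_i\in c_0^{N_i}F_{R_i}^{\times}(F_{S_i}^{\times})^{d_i},\qquad\mbox{where }N_i=[F_{R_i}:F_{R_0}].
$$
Since $d_i$ divides $p^{\delta}$ and no position is good, $p^{\delta}$ divides no $N_i$. So $\deg Q$ is eventually prime to $p$. From then on $d'$ divides $d$, so $d$ is eventually constant. We reach a step with $\deg P=\deg Q=m>1$ and $p\nmid m$.

Let $\overline{\eta}\in F_S$ and $\overline{\xi}\in F_R$ be the averages of the roots of $P$ and of $Q$. They are zero or homogeneous of the same degrees as $\eta$ and $\xi$. The map $cY^d+c_*$ is bijective on roots, and $d$ is a power of $p$, so $\overline{\xi}=c\overline{\eta}^d+c_*$. Therefore
$$
c=(\xi-\overline{\xi})(\eta-\overline{\eta})^{-d}\in F_{R'}^{\times}(F_{S'}^{\times})^d.
$$
By (\ref{eqStable}) the successor is good, a contradiction. \qed

\subsection{Proof of Corollary \ref{CorB}.} Let $r\in\{2,3\}$ be the rational rank. By embedded resolution, finitely many nonzero elements of a transform of $R$ or $S$ become units times monomials in a further transform. So we can reach transforms with $r$ regular parameters of rationally independent values. By principalization of monomial ideals, we can also make a transform contain any given finite subset of the valuation ring.

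If $r=2$ and the residue extension is algebraic, Theorem \ref{ThmB} now applies. Otherwise the residual transcendence degree is $3-r$. Choose a transform $R_1$ of $R$ with $r$ parameters of independent values which, if $r=2$, contains an element with transcendental residue. Choose a transform $S_1\supset R_1$ of $S$ in which these parameters are units times monomials. Both rings have dimension $r$ by the dimension inequality. The matrix of exponents is nonsingular because the values are independent. \qed

\section{Counterexamples with value group $\ZZ[1/N]$}\label{SecEx}

We now prove Theorem \ref{ThmC}. As in \cite{C2}, where $u=x^p(1+y)$ and $v=y^p+x$, we find forms which reproduce themselves under quadratic transforms. Our cycle of forms has room to insert primes other than $p$ into the value group.

The Jacobian of $u,v$ is $-x^{q+pq}$, so $k(x,y)/k(u,v)$ is finite and separable. We consider maps $k[[u,v]]\rightarrow k[[x,y]]$ of the following types, where $O(\cdots)$ denotes an element of the ideal $(\cdots)$:
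$$
\begin{array}{lll}
(C)&u=x^q(1+y),&v=y^p+O(x^{pq}),\\
(D_j)&u=x^p(1+O(x^p)),&v=y^q+x^j(1+O(x,y^q)).
\end{array}
$$
In $(D_j)$ we require $2\le j<q$ and $p\nmid j$. The given map has type $(C)$.

\subsection{The valuation.} If $a,b$ are coprime positive integers with $p\nmid a$, and $0\ne\lambda\in k$, then the substitution $X=X_1^a$, $Y=X_1^b(\lambda+Y_1)$ describes the completion of a product of quadratic transforms. We use three such substitutions in both rings.

{\it From $(C)$ to $(D_{q-1})$.} Put $y=x_1^{q-1}$, $x=x_1(1+y_1)$ and $v=u_1^{q-1}$, $u=u_1^{q/p}(1+v_1)$. Then
$$
u_1=x_1^p(1+O(x_1^p)),\qquad1+v_1=(1+y_1^q)(1+x_1^{q-1})(1+O(x_1^q)).
$$

{\it From $(D_{q-1})$ to $(D_{q-\ell})$,} for a prime $\ell\ne p$ with $\ell\le q-2$. Put $x=x_1^{\ell}$, $y=x_1^{\ell-1}(1+y_1)$ and $u=u_1^{\ell}$, $v=u_1^{(\ell-1)q/p}(1+v_1)$. Then
$$
u_1=x_1^p(1+O(x_1^p)),\qquad1+v_1=\big(1+y_1^q+x_1^{q-\ell}(1+O(x_1))\big)(1+O(x_1^q)).
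$$

{\it From $(D_j)$ to $(C)$.} Choose $\lambda\in k$ with $\lambda^j\ne0,-1$. Put $y=x_1^j$ and $x=x_1^qz$, where $z$ has residue $\lambda$, and put $v=(1+\lambda^j)u_1^j$ and $u=u_1^pw$. Then $u_1=x_1^q(1+y_1)$, where
$$
(1+\lambda^j)(1+y_1)^j=1+z^j+O(x_1^q).
$$
So $x_1,y_1$ are regular parameters. We have $z/(1+y_1)=g(y_1)+O(x_1^q)$, where $g(0)=\lambda$ and $g^j=1+\lambda^j-(1+y_1)^{-j}$. In particular $g'(0)\ne0$. It follows that $w=g(y_1)^p+O(x_1^{pq})$. Write $g(y_1)^p=\tilde g(y_1^p)$, and define the parameter $v_1$ by $\tilde g(v_1)=w$. Then $v_1=y_1^p+O(x_1^{pq})$.

Run through the cycle $(C)$, $(D_{q-1})$, $(D_{q-\ell})$, $(C)$ infinitely many times, using each prime factor $\ell\ne p$ of $N$ infinitely often. If there is no such prime, omit the middle step. We obtain extensions $R_i\rightarrow S_i$, and the unions of the $R_i$ and of the $S_i$ are the rings of valuations $\nu$ and $\nu^*$.

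The strict transform of any curve is eventually empty, or smooth and transverse to $x=0$. In the second case it is removed by the next step of the third kind. So every nonzero element of $k(x,y)$ is eventually a unit times a power of the current parameter $x$. Normalizing the first $x$ to have value 1, we get $\Gamma_{\nu^*}=\ZZ[1/N]$. The current $u$ has value $q\nu^*(x)$ or $p\nu^*(x)$, so $\Gamma_{\nu}=\Gamma_{\nu^*}$. Both residue fields are $k$.

By Proposition 3.4 \cite{C3}, if $i\gg0$, $u$ is a unit times $x^a$, and $v$ has order $d$ modulo $x$, then the local degree is $ad[\kappa_{S_i}:\kappa_{R_i}]$. This equals $pq=p^{\delta}$ for both types, so the defect is $\delta$.

\subsection{Failure of monomialization.} Suppose that $R'\rightarrow S'$ is a weak local monomialization. Both rings have dimension two, since the valuations are not discrete. By Abhyankar's theorem they are products of quadratic transforms along the valuations. If $m_{R'}S'$ is principal, the quadratic transform of $R'$ still maps monomially to $S'$, with smaller exponents. So we may assume that $m_{R'}S'$ is not principal.

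Choose $i$ with $S_i\subset S'\subsetneq S_{i+1}$, and let $u,v,x,y$ be our formal parameters for $R_i\rightarrow S_i$. Then $R_i\subset R'$. Inspection of the three steps leaves two cases.

\begin{enumerate}
\item[(a)] $S'$ has parameters $x$ and $y/x^h$ for some $h\ge0$. Here $v$ is a power of $x$ times an element of order $p$ or $q$ modulo $x$.
\item[(b)] $R_i\rightarrow S_i$ has type $(D_j)$, and $S'$ has parameters $z_1,z_2$ as in (\ref{eqZ}), for a Farey interval with $0\le h_-/m_-<j/q<h_+/m_+\le1$. Here $x=z_1^{m_+}z_2^{m_-}$.
\end{enumerate}

In both cases $v$ has a prime factor in $\hat S'$ which does not divide $u$. Hence $\hat R'$ has regular parameters $u$ and $w=v/u^b$ for some $b\ge0$.

Let $u',v'$ and $x',y'$ be parameters giving the monomial form. The Jacobian $J(S'/R')$ is divisible by $u'v'/x'y'$. It divides $J(S'/S_0)J(S_0/R_0)$, so it is supported on $x=0$. Therefore, if $y'$ does not divide $x$, it occurs in $u'v'$ with exponent exactly one. After ordering $u',v'$ we then have
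\begin{equation}\label{eqTri}
u'=\mbox{unit}\cdot(x')^a,\qquad v'=\mbox{unit}\cdot(x')^cy',\qquad a>c.
\end{equation}
By the same reasoning, either $x'$ divides $x$, or $a=1$, $c=0$ and $\hat R'=\hat S'$.

In case (a), we may assume that $y'$ does not divide $x$. By (\ref{eqTri}), $m_{R'}\hat S'=x^c\mathfrak b$ for an ideal $\mathfrak b$ with $\mathfrak b+(x)=m_{\hat S'}$. But the generators $u,w$ show that $\mathfrak b+(x)$ has colength $p$ or $q$. This is a contradiction.

In case (b), take initial forms for the monomial valuation with weights $1$ on $x$ and $j/q$ on $y$. The initial forms of $u$ and $w$ are
$$
U=X^p,\qquad W=(Y^q+X^j)/X^{pb}.
$$
They are algebraically independent, of weights $p$ and $j'=j-pb>0$, and $p\nmid j'$.

We claim that a regular parameter $g$ of $\hat R'$ which is a unit times a monomial in $z_1,z_2$ has no linear term in $w$. Otherwise its initial form is a constant times $W$ or a power of $U$. The first is not a monomial. In the second case $g$ is a unit times a power of $u$ in $\hat S'$, and $m_{R'}\hat S'=(u,g)$ is principal. This proves the claim.

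Thus $u'$ and $v'$ are not both units times monomials in $z_1,z_2$, and we may assume that (\ref{eqTri}) holds. As $u\in m_{\hat S'}^2$, we have $\hat R'\ne\hat S'$, so $x'$ is $z_1$ or $z_2$ up to a unit. By the claim, $u'$ has a linear term in $u$ and none in $w$. Its initial form is therefore $\alpha U+\beta W^m$, with $\alpha,\beta\in k$ and $m\ge2$, and it must be a constant times a power of $Z_1$ or $Z_2$. Neither $U$ nor $W^m$ has this form, so $\alpha\beta\ne0$ and $mj'=p$. Hence $m=p$ and $j'=1$, and the initial form is
$$
(\alpha+\beta)X^p+\beta(Y^q/X^{j-1})^p.
$$
It follows that $\alpha+\beta=0$, that $x'$ is a unit times $z_1$, and that $h_-/m_-=(j-1)/q$.

Now $v'$ has a linear term in $w$, so its initial form is a constant times
$$
W=Z_1^{q/m_-}+Z_1^{m_+}Z_2^{m_-}.
$$
Since $z_1,y'$ are regular parameters, (\ref{eqTri}) shows that this form has degree at most one in $Z_2$. So $m_-=1$, and $q$ divides $j-1$. This contradicts $2\le j<q$, and completes the proof of Theorem \ref{ThmC}. \qed

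\end{document}
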